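\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fin}{Fin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Automorphisms are determined by one masa]{An automorphism of the Calkin algebra is determined by one masa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove in ZFC that an automorphism of the Calkin algebra is inner as soon as it has a bounded linear lifting on the atomless masa. Automorphisms are therefore determined, up to inner ones, by their restrictions to this masa. We also classify the automorphisms that preserve the atomic masa or lift on it, and show that they are implemented by a unitary on every separable subalgebra.
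\end{abstract}
\maketitle

Let $H$ be a separable infinite-dimensional Hilbert space and let $\pi\colon B(H)\to Q=B(H)/\cK$ be the quotient map onto the Calkin algebra. Brown, Douglas and Fillmore asked whether $Q$ has outer automorphisms, and whether an automorphism can reverse its $K$-theory (\cite{BDF}). Outer automorphisms exist under the Continuum Hypothesis (\cite{PW}) and do not exist under the Open Coloring Axiom (\cite{Fa}). A second construction, given in \cite[\S1]{Fa} and developed in \cite{CF}, glues together diagonal unitaries. We call the automorphisms it produces, and their compositions with inner ones, \emph{standard}. Both constructions yield automorphisms that are inner on every separable subalgebra, and one would like to know in ZFC what else an automorphism can be (see the survey \cite{FGVV}).

Farah and Hirshberg found that back-and-forth constructions through separable subalgebras are obstructed by the $\Ext$ class of an embedded CAR algebra (\cite{FH}). One could try instead to start from a masa, where the Continuum Hypothesis does supply exotic automorphisms (\cite{Br}). We determine all the automorphisms that can be reached in this way. We also show that the $\Ext$ class of a single commutative algebra is a complete invariant for $\Out(Q)$.

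An automorphism $\Phi$ of $Q$ has a \emph{linear lifting on} a von Neumann algebra $N\subseteq B(H)$ if there is a bounded linear map $L\colon N\to B(H)$ with $\pi L=\Phi\pi$ on $N$. We do not require $L$ to be positive, normal or measurable, and $N$ need not contain $1_H$. The remaining terms are explained below.

\begin{theorem}\label{T1}
The following are equivalent for an automorphism $\Phi$ of~$Q$.
\begin{enumerate}
\item\label{i.lift} $\Phi$ has a linear lifting on some infinite-dimensional von Neumann algebra.
\item\label{i.masa} $\Phi$ maps some liftable masa onto a liftable masa.
\item\label{i.block} $\Phi$ is inner on every block algebra.
\item\label{i.std} $\Phi$ is standard.
\end{enumerate}
When they hold, $\Phi$ is inner on every separable subalgebra of $Q$.
\end{theorem}

\begin{theorem}\label{T2}
Let $N\subseteq B(H)$ be a von Neumann algebra that is not a direct product of matrix algebras. An automorphism of $Q$ is inner if and only if it has a linear lifting on $N$.
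\end{theorem}

As in \cite{FH}, $\Ext^w(N)$ denotes the set of unital embeddings of $N$ into $Q$ modulo conjugation by unitaries of $Q$.

\begin{corollary}\label{C}
Let $N\subseteq B(H)$ be an atomless masa or a unital factor of type $\mathrm{II}$ or $\mathrm{III}$. Every automorphism of $Q$ that maps $\pi(N)$ into itself is inner, and $\Phi\mapsto[\Phi\pi|_N]$ induces an injection of $\Out(Q)$ into $\Ext^w(N)$.
\end{corollary}

A product of matrix algebras is contained in a block algebra. Hence the hypothesis of Theorem~\ref{T2} is optimal whenever outer standard automorphisms exist, as they do under the Continuum Hypothesis. The conditions of Theorem~\ref{T1} are not automatic either.

\begin{theorem}\label{T3}
The Continuum Hypothesis implies that $Q$ has an automorphism that is inner on every separable subalgebra but sends every liftable masa to a masa that is not liftable.
\end{theorem}

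The closest earlier results are in \cite{Fa}. There it is shown that automorphisms with a Borel lifting on all of $B(H)$ are inner, and that \eqref{i.block} implies \eqref{i.std}. The new points here are that a lifting on one commutative algebra forces \eqref{i.block}, and that a diffuse algebra rules out the outer standard automorphisms as well. Theorem~\ref{T3} is proved by a variant of the construction in \cite{PW}. We do not settle whether \emph{every} automorphism of $Q$ is inner on all separable subalgebras.

A masa of $Q$ is \emph{liftable} if it is the image of a masa of $B(H)$. A \emph{block algebra} has the form $\prod_nB(H_n)$, where the $H_n$ are pairwise orthogonal finite-dimensional subspaces of $H$. We say that $\Phi$ is \emph{inner on} a subset of $Q$ if it agrees there with $\Ad w$ for some unitary $w\in Q$, and that it is inner on $B\subseteq B(H)$ if it is inner on $\pi(B)$. We shall quote four theorems.
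\begin{itemize}
\item If $Z\ni1$ is an abelian von Neumann algebra and $\pi(x)$ commutes with $\pi(Z)$, then $x\in Z'+\cK$. In particular $\pi$ sends masas to masas (Johnson--Parrott, \cite{JP}).
\item For every $\varepsilon>0$ there is $\delta>0$ such that every map $\tau$ from a finite group into a unitary group with $\sup_{g,h}\|\tau(gh)-\tau(g)\tau(h)\|\leq\delta$ is uniformly $\varepsilon$-close to a representation (Kazhdan, \cite{Ka}).
\item An automorphism of a simple unital \cstar-algebra at distance less than $2$ from the identity is inner (Kadison--Ringrose and Sakai, \cite{KR,Sa}).
\item A separable unital subalgebra of $Q$ equals its double relative commutant (Voiculescu, \cite{Vo}).
\end{itemize}

Fix an orthonormal basis $(e_i)_{i\in\bbN}$. Let $\ell_\infty$ be the diagonal masa and let $p_X\in\ell_\infty$ be the projection corresponding to $X\subseteq\bbN$. The letter $E=(E_j)$ stands for a partition of $\bbN$ into consecutive finite intervals, and $E_j^+=E_j\cup E_{j+1}$. Let $T[E]$ be the space of all $x\in B(H)$ with $p_{E_i}xp_{E_j}=0$ whenever $|i-j|\geq2$. Write $E\leq E'$ if all but finitely many $E_j^+$ are contained in sets of the form $(E')_m^+$; then $T[E]\subseteq T[E']+\cK$. Countably many partitions always have an upper bound, and every operator lies in $T[E]+\cK$ for some $E$ (\cite[Lemma~1.2]{Fa}). Thus every separable subalgebra of $Q$ is contained in one of the closed subspaces $\pi(T[E])$.

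For $f\in\ell_\infty$ put $\osc_E(f)=\limsup_j\diam f(E_j^+)$. Splitting $x$ into its three block diagonals gives
\begin{equation}\label{e.osc}
\|\pi([f,x])\|\leq6\osc_E(f)\,\|\pi(x)\|\qquad(x\in T[E]).
\end{equation}
Conversely, testing on partial permutation matrices shows that $\osc_E(f)=0$ if $\pi(f)$ commutes with $\pi(T[E])$. A \emph{coherent family} consists of unitaries $u_E\in\ell_\infty$ with $\osc_E(u_E^*u_{E'})=0$ whenever $E\leq E'$. It defines an automorphism $\Phi_u$ by
\[
\Phi_u\pi(x)=\pi(u_Exu_E^*)\qquad(x\in T[E]+\cK).
\]
An automorphism is \emph{standard} if it equals $\Ad w\circ\Phi_u$ for a unitary $w\in Q$ and a coherent family $u$. Standard automorphisms are evidently inner on separable subalgebras.

The first lemma is essentially contained in \cite{Fa}.

\begin{lemma}\label{L.Farah}
Let $\Phi$ be an automorphism of $Q$.
\begin{enumerate}
\item[(a)] Let $B\subseteq B(H)$ be a unital \cstar-subalgebra, $s\in B(H)$ an isometry, and $v\in Q$ a partial isometry with $v^*v\geq\pi(ss^*)$. If $\Phi(y)=vyv^*$ for all $y\in\pi(sBs^*)$, then $\Phi$ is inner on $B$.
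\item[(b)] If $\Phi$ is inner on every block algebra, then it is standard with respect to every orthonormal basis.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w=\Phi\pi(s)^*v\pi(s)$. Then $\Phi\pi(x)=w\pi(x)w^*$ for $x\in B$. In particular $ww^*=1$, and $w^*w=1$ follows from $\Phi\pi(ss^*)=v\pi(ss^*)v^*$.

(b) After composing with an inner automorphism, $\Phi$ fixes $\pi(\ell_\infty)$ pointwise. Given $E$, let $B_0$ be the block algebra with blocks $\ell_2(E_j^+)$ for even $j$. Let $B_1$ have blocks $\ell_2(E_0)$ and $\ell_2(E_j^+)$ for odd $j$. Then $T[E]=B_0+B_1$. Since $\pi(\ell_\infty)$ is a masa, $\Phi$ is implemented on $B_i$ by a unitary $u_i\in\ell_\infty$.

As $\pi(u_0^*u_1)$ commutes with $\pi(B_0\cap B_1)$, there are scalars $c_j$ of modulus one with $\|(u_0^*u_1-c_j)p_{E_j}\|\to0$. Recursively choose scalars $a_j,b_j$ of modulus one such that $a_j=b_jc_j$ for all $j$, $a_j=a_{j+1}$ for even $j$, and $b_j=b_{j+1}$ for odd $j$. Then $a=\sum a_jp_{E_j}$ is central in $B_0$, $b=\sum b_jp_{E_j}$ is central in $B_1$, and $u_0a-u_1b$ is compact. So $u_E=u_0a$ implements $\Phi$ on $T[E]$. The family $(u_E)$ is coherent by the converse to \eqref{e.osc}.
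\end{proof}

The next lemma, an adaptation of Whitley's argument (\cite{Wh}), removes the singular part of a lifting.

\begin{lemma}\label{L.normal}
Let $(z_n)$ be orthogonal projections in an abelian von Neumann algebra $N$, and let $L\colon N\to B(H)$ be bounded and linear. There is an infinite $Y\subseteq\bbN$ such that $L(\sum_{n\in Y}x_n)=\sum_{n\in Y}L(x_n)$ for every bounded sequence $x_n\in z_nN$, the series converging weakly.
\end{lemma}

\begin{proof}
Let $\omega(x)=\langle L(x)e_i,e_j\rangle$. Since $\sum_n\|\omega|_{z_nN}\|\leq\|\omega\|$, the formula $\omega_s(x)=\omega(x)-\sum_n\omega(z_nx)$ defines a bounded functional, and it vanishes on each $z_nN$. Let $\nu(Y)$ be the norm of $\omega_s$ on $(\sum_{n\in Y}z_n)N$. Then $\nu$ is finitely additive, bounded, and zero on finite sets. It is therefore nonzero on only countably many members of an uncountable almost disjoint family. Some member $Y$ has $\nu(Y)=0$ for all pairs $i,j$ at once, and this $Y$ is as required.
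\end{proof}

The following lemma is the heart of Theorem~\ref{T1}. A lifting on a masa, together with a lift of the single Fourier transform, gives an approximate representation of a finite Heisenberg group. By the finite Stone--von Neumann theorem this determines a unitary.

\begin{lemma}\label{L.key}
If $\Phi$ has a linear lifting on an infinite-dimensional von Neumann algebra, then $\Phi$ is inner on every block algebra.
\end{lemma}

\begin{proof}
Let $L_0$ be the lifting. Choose orthogonal nonzero projections $z_i$ in its domain and unit vectors $\xi_i\in z_iH$. Let $e=\sum_i\xi_i\xi_i^*$ and let $e'$ lift $\Phi\pi(e)$. Then
\[
\textstyle L(\sum_id_i\xi_i\xi_i^*)=L_0(\sum_id_iz_i)\,e'
\]
is a linear lifting on the operators that are diagonal with respect to $(\xi_i)$. The operators $k_i=L(\xi_i\xi_i^*)$ are compact. By Lemma~\ref{L.normal} we may pass to a subsequence and assume that $L(\sum d_i\xi_i\xi_i^*)=\sum d_ik_i$. Averaging over signs gives $\sum_i\|k_i\zeta\|^2\leq\|L\|^2\|\zeta\|^2$ for $\zeta\in H$, and likewise for $k_i^*$. Hence $k_i\to0$ in the strong$^*$ topology. We can therefore recursively choose disjoint sets $I_n$ of size $2^n$ and orthogonal finite rank projections $q_n$ with
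\[
\textstyle\sum_{i\in I_n}\|k_i-q_nk_iq_n\|\leq2^{-n}.
\]
Let $H_n$ be the span of $\{\xi_i:i\in I_n\}$, and identify $I_n$ with the group $G_n=(\bbZ/2\bbZ)^n$. Let $D_n$ be the diagonal of $M_n=B(H_n)$, and put $D=\prod D_n$ and $M=\prod M_n$. The uniformly bounded linear maps $\varphi_n=q_nL(\cdot)q_n$ satisfy
\begin{equation}\label{e.product}
\textstyle\Phi\pi(d)=\pi(\sum_n\varphi_n(d_n))\qquad(d=(d_n)\in D).
\end{equation}

We write $\approx$ between two expressions depending on $n$ if their difference tends to $0$ in norm, uniformly in all the parameters, which range over unit balls. An identity in $Q$ that holds for all sequences yields such an estimate, because we may choose a nearly worst parameter in each block. For instance, $\varphi_n(dd')\approx\varphi_n(d)\varphi_n(d')$. Similarly $\varphi_n(1)\approx p_n$ for a projection $p_n\leq q_n$, and we may replace $\varphi_n$ by $p_n\varphi_n(\cdot)p_n$. For $x\in M$, the element $\Phi\pi(x)$ commutes with $\pi(\sum\lambda_np_n)$ for all bounded scalars $\lambda_n$ and lies in the corner of $\pi(\sum p_n)$. By the Johnson--Parrott theorem it has a lift in $\prod B(p_nH)$.

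Let $F=(F_n)\in M$, where $F_n$ is the self-adjoint unitary with entries $2^{-n/2}(-1)^{g\cdot h}$ for $g,h\in G_n$. Let $(F_n')\in\prod B(p_nH)$ lift $\Phi\pi(F)$. The linear maps
\[
\varphi_n'(F_ndF_n)=F_n'\varphi_n(d)F_n'\qquad(d\in D_n)
\]
satisfy the analogue of \eqref{e.product} on $FDF$. Let $\chi_g\in D_n$ be the character $h\mapsto(-1)^{g\cdot h}$. Then $t_g=F_n\chi_gF_n$ is translation by $g$. The operators $\chi_gt_h$ form a linear basis of $M_n$, and $W_n=\{\pm\chi_gt_h\}$ is a finite group. Define
\[
\tau_n(\pm\chi_gt_h)=\pm\varphi_n(\chi_g)\varphi_n'(t_h).
\]
For each $w\in\prod W_n$ the operator $\sum\tau_n(w_n)$ lifts $\Phi\pi(w)$. So $\tau_n(w)^*\tau_n(w)\approx p_n$ and $\tau_n(ww')\approx\tau_n(w)\tau_n(w')$ for $w,w'\in W_n$. After passing to polar parts, Kazhdan's theorem gives unitary representations $\rho_n$ of $W_n$ on $p_nH$ with $\rho_n\approx\tau_n$. The involution $\rho_n(-1)$ is close to $-p_n$, hence equal to it for large $n$. Discarding finitely many blocks, we may therefore extend each $\rho_n$ linearly to a unital *-homomorphism $M_n\to B(p_nH)$.

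We claim that $\varphi_n\approx\rho_n$ on the whole unit ball of $D_n$. Put $s_n=2^{-n}\sum_g\varphi_n(\chi_g)\rho_n(\chi_g)$. Then $s_n\approx p_n$, since $\varphi_n(\chi_g)\approx\rho_n(\chi_g)$ and $\chi_g^2=1$. For $d\in D_n$ we have $\sum_gd\chi_g\otimes\chi_g=\sum_g\chi_g\otimes\chi_gd$, as one checks on characters. Thus
\[
\varphi_n(d)\approx\varphi_n(d)s_n\approx2^{-n}\sum_g\varphi_n(d\chi_g)\rho_n(\chi_g)=s_n\rho_n(d)\approx\rho_n(d).
\]
The same argument with the $t_g$ gives $\varphi_n'\approx\rho_n$ on the unit ball of $F_nD_nF_n$. So $\rho=\sum\rho_n$ lifts $\Phi$ on $D\cup FDF$.

Now $\pi(D)$ is a masa in its corner of $Q$, and therefore so is $\pi\rho(D)=\Phi\pi(D)$. It must contain the image of $\prod_n\rho_n(M_n)'$, the commutants being taken in $B(p_nH)$. Hence $\rho_n$ has multiplicity at most one for large $n$. The multiplicity is nonzero for large $n$ because $\Phi$ is injective. After again discarding finitely many blocks, $\rho=\Ad v$ for a partial isometry $v$ that maps each $H_n$ onto $p_nH$. The *-homomorphism $\Psi=\Ad\pi(v)^*\circ\Phi$ maps $\pi(M)$ into itself and fixes $\pi(D)$ and $\pi(FDF)$ pointwise.

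It remains to see that $\Psi$ is the identity. We use the familiar fact that a randomized Hadamard transform flattens vectors. Let $\xi\in H_n$ be a unit vector and let $C>0$. If $d\in D_n$ has independent random signs as entries, each coordinate of $F_nd\xi$ has fourth moment at most $3\cdot4^{-n}$. So for some such $d$ the vector $\eta=F_nd\xi$ satisfies $\sum_g|\eta_g|^4\leq3\cdot2^{-n}$. The coordinates with $|\eta_g|>C2^{-n/2}$ then contribute at most $3/C^2$ to $\|\eta\|^2$. If $\delta_0$ is the basis vector indexed by $0\in G_n$, then $F_n\delta_0$ has all coordinates equal to $2^{-n/2}$. Hence there is $d'\in D_n$ with
\[
\|d'\|\leq C\quad\text{and}\quad\|\xi-dF_nd'F_n\delta_0\|\leq\sqrt3/C.
\]
These bounds do not depend on $n$, and $\delta_0\delta_0^*\in D_n$. So for any unit vectors $\zeta_n\in H_n$ the operator $(\zeta_n\delta_0^*)_n$ lies in the \cstar-algebra generated by $D$ and $FDF$, and $\Psi$ fixes its image.

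Let $x\in M$ and $\Psi\pi(x)=\pi(x')$ with $x'\in M$. For unit vectors $\zeta_n,\eta_n\in H_n$ we have
\[
(\eta_n\delta_0^*)^*x_n(\zeta_n\delta_0^*)=\langle x_n\zeta_n,\eta_n\rangle\,\delta_0\delta_0^*\in D_n.
\]
Applying $\Psi$ gives $\langle(x_n'-x_n)\zeta_n,\eta_n\rangle\to0$. As the vectors were arbitrary, $x'-x$ is compact. Thus $\Phi=\Ad\pi(v)$ on $\pi(M)$.

Finally, any block algebra is contained in a unital one, $B$. Since $\dim H_n\to\infty$, there is an isometry $s$ with $sBs^*\subseteq M$, and Lemma~\ref{L.Farah}(a) applies.
\end{proof}

Our next lemma is related to Truss's theorem on the automorphisms of $S_\infty$ modulo the finitely supported permutations (\cite{Tr}). We give a direct proof. Equality and inclusion modulo finite sets are denoted by $=^*$ and $\subseteq^*$.

\begin{lemma}\label{L.rays}
If $\Phi$ maps $\pi(\ell_\infty)$ onto itself, then it has a linear lifting on $p_X\ell_\infty$ for some infinite $X$.
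\end{lemma}

\begin{proof}
Let $\phi$ be the automorphism of $\cP(\bbN)/\Fin$ induced by $\Phi$; we treat its values as sets. Partition $\bbN$ into infinite sets $R_j$, for $j\in\bbN$, and put $R_J=\bigcup_{j\in J}R_j$. Let $s$ send each element of $R_j$ to the next one, and let $X=\{\min R_j:j\in\bbN\}$. Let $v$ lift the image under $\Phi$ of the isometry $e_i\mapsto e_{s(i)}$. For $Z\subseteq\bbN$ and $Z'=\phi(s^{-1}\phi^{-1}Z)$, the operator $v^*p_Zv-p_{Z'}$ is compact. So
\begin{equation}\label{e.diag}
\|p_Zve_i\|^2-1_{Z'}(i)\to0.
\end{equation}

We claim that $\max_m|\langle ve_i,e_m\rangle|\to1$. Note that $\|ve_i\|\to1$ and $ve_i\to0$ weakly. If the claim fails, then for some $\varepsilon\in(0,1/3)$ there is a subsequence along which all coordinates of $ve_i$ have squared modulus at most $1-\varepsilon$, and along which the $ve_i$ are supported on disjoint finite sets up to errors tending to $0$. Each of these finite sets has a subset carrying squared norm in $[\varepsilon,1-\varepsilon]$, up to $o(1)$. The union $Z$ of these subsets contradicts \eqref{e.diag}.

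Choose $t(i)$ with $|\langle ve_i,e_{t(i)}\rangle|\to1$. Since $v^*v-1$ is compact, $t$ is injective on a cofinite set, and we restrict it to that set. By \eqref{e.diag},
\[
\phi(s^{-1}Z)=^*t^{-1}\phi(Z)\qquad(Z\subseteq\bbN).
\]
As $s^{-1}X=\emptyset$, we can represent $\phi(X)$ by a set $X'$ that is disjoint from the range of $t$. The forward $t$-orbits $O(x)$ of the points $x\in X'$ are pairwise disjoint. Deleting finitely many points from $X'$, we may assume they are all infinite.

Call $Z$ \emph{$s$-invariant} if $s^{-1}Z=^*Z$, and define $t$-invariance in the same way. Then $\phi$ matches the $s$-invariant sets with the $t$-invariant ones. Membership in a $t$-invariant set $Z$ changes only finitely often along all the orbits $O(x)$ taken together. This has two consequences. First, $O(x)$ is minimal modulo finite sets among the infinite $t$-invariant sets. Second, for all but finitely many $x\in X'$ we have $x\in Z$ if and only if $O(x)\subseteq^*Z$.

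The $s$-invariant sets are the finite modifications of the sets $R_J$. By minimality, $O(x)=^*\phi(R_{g(x)})$ for some $g(x)\in\bbN$. Fix $J\subseteq\bbN$. For all but finitely many $x\in X'$,
\[
x\in\phi(R_J)\iff O(x)\subseteq^*\phi(R_J)\iff g(x)\in J.
\]
Hence $\phi(X\cap R_J)=^*g^{-1}(J)$. So the bounded linear map that sends $a\in p_X\ell_\infty$ to the function $x\mapsto a(\min R_{g(x)})$ on $X'$ lifts $\Phi$ on projections, and therefore on all of $p_X\ell_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemma~\ref{L.key} and Lemma~\ref{L.Farah}(b) show that \eqref{i.lift} implies \eqref{i.block} and that \eqref{i.block} implies \eqref{i.std}. If $\Phi=\Ad w\circ\Phi_u$, then $\Phi$ maps $\pi(\ell_\infty)$ onto $w\pi(\ell_\infty)w^*$. This masa is liftable, because $w$ lifts to a partial isometry with finite-dimensional cokernel whose initial projection is $p_Z$ for a cofinite $Z$. Thus \eqref{i.std} implies \eqref{i.masa}.

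Suppose now that $\Phi\pi(N)=\pi(M)$ for masas $N$ and $M$ of $B(H)$, and let $N_d$ and $M_d$ be their atomless parts. The unit of $\pi(N_d)$ is the largest projection of $\pi(N)$ below which all orthogonal families of nonzero projections are countable, and similarly for $M$. Hence $\Phi\pi(N_d)=\pi(M_d)$. If $N_d\neq0$, then $(\pi|_{M_d})^{-1}\Phi\pi$ is a linear lifting on $N_d$. Otherwise both masas are atomic. Composing with an inner automorphism, we may then assume $N=M=\ell_\infty$ and apply Lemma~\ref{L.rays}. In either case \eqref{i.lift} holds.
\end{proof}

It follows that the automorphisms in Theorem~\ref{T1} form a group. Its image in $\Out(Q)$ is the abelian group of coherent families modulo those that agree with a constant family up to oscillation zero. This is the first derived limit studied in \cite{CF}. In particular, the stabilizer of the atomic masa contains no outer automorphisms besides the known ones.

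A diffuse algebra gives more, because it can move a fixed sequence of vectors arbitrarily far along the basis. A single lifting on it therefore compares the phases of all the unitaries $u_E$ at once.

\begin{proof}[Proof of Theorem~\ref{T2}]
Inner automorphisms have linear liftings on $B(H)$. For the converse, let $L$ be a linear lifting of $\Phi$ on $N$. Our hypothesis implies that $N$ has a nonzero diffuse abelian von Neumann subalgebra, so we may assume that $N$ is diffuse and abelian. By Lemma~\ref{L.normal} there are orthogonal nonzero projections $z_n\in N$ such that $L(\sum x_n)=\sum L(x_n)$ for all bounded sequences $x_n\in z_nN$.

Choose unit vectors $\xi_{n,0}\in z_nH$. The state given by $\xi_{n,0}$ is a nonatomic probability measure on $z_nN$. Taking Rademacher functions, we find contractions $r_{n,k}\in z_nN$, with $r_{n,0}=z_n$, such that the vectors $\xi_{n,k}=r_{n,k}\xi_{n,0}$, for $n,k\in\bbN$, are orthonormal. Extend them to an orthonormal basis. By Lemmas~\ref{L.key} and~\ref{L.Farah}(b), $\Phi$ is standard with respect to this basis. After composing $\Phi$ with an inner automorphism and conjugating $L$ accordingly, we have $\Phi=\Phi_u$. Write $u_E(n,k)$ for the entry of $u_E$ at $\xi_{n,k}$, and put
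\[
\lambda(n,k)=\langle L(r_{n,k})\xi_{n,0},\xi_{n,k}\rangle.
\]

Fix a sequence $(k_n)$, and let $E$ be so large that $\sum_n\xi_{n,k_n}\xi_{n,0}^*\in T[E]+\cK$. Let $e=\sum_n\xi_{n,0}\xi_{n,0}^*$. For a sequence of signs $\varepsilon$ let $x_\varepsilon=\sum\varepsilon_nr_{n,k_n}$. Then $x_\varepsilon e=\sum_n\varepsilon_n\xi_{n,k_n}\xi_{n,0}^*$ belongs to $T[E]+\cK$, and $\Phi$ fixes $\pi(e)$. Therefore $L(x_\varepsilon)e-u_Ex_\varepsilon eu_E^*$ is compact, and
\[
\varepsilon_n\sum_m\varepsilon_m\langle L(r_{m,k_m})\xi_{n,0},\xi_{n,k_n}\rangle-u_E(n,k_n)\overline{u_E(n,0)}\to0
\]
as $n\to\infty$. The series converges absolutely and is bounded by $\|L\|$. Integrating over $\varepsilon$ and using dominated convergence, we get
\[
\lambda(n,k_n)-u_E(n,k_n)\overline{u_E(n,0)}\to0.
\]
Let $\mu$ be a diagonal unitary with $\lambda(n,k)=\mu(n,k)|\lambda(n,k)|$. Replacing each $u_E$ by $\mu^*u_E$ changes $\Phi$ by an inner automorphism. After this change, any two sequences $(k_n)$ and $(l_n)$ satisfy
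\begin{equation}\label{e.rows}
u_E(n,k_n)-u_E(n,l_n)\to0\quad\text{for all sufficiently large }E.
\end{equation}

Let $B_n$ be the set of indices of the vectors $\xi_{n,k}$, for $k\in\bbN$. We claim that there is $n$ such that
\begin{equation}\label{e.small}
\textstyle\limsup_j\diam u_E(B_n\cap E_j^+)\leq1/6\quad\text{for all }E.
\end{equation}
Otherwise each $n$ has a partition witnessing the failure of \eqref{e.small}. By coherence, an upper bound $E$ for these partitions is a witness for every $n$. Choose $j_n\geq n$ and $k_n,l_n$ such that the indices of $\xi_{n,k_n}$ and $\xi_{n,l_n}$ lie in $E_{j_n}^+$ and $|u_E(n,k_n)-u_E(n,l_n)|>1/6$. For every $E'\geq E$, coherence gives $\liminf_n|u_{E'}(n,k_n)-u_{E'}(n,l_n)|\geq1/6$. This contradicts \eqref{e.rows}.

Fix $n$ as in \eqref{e.small} and let $p=\pi(p_{B_n})$. Then $\Phi$ preserves $pQp$. The estimate \eqref{e.osc}, applied on $\ell_2(B_n)$, gives $\|\Phi(x)-x\|\leq\|x\|$ for all $x\in pQp$. By the theorems of Kadison--Ringrose and Sakai, $\Phi$ is implemented on $pQp$ by a unitary of $pQp$. Lemma~\ref{L.Farah}(a), with $B=B(H)$ and $ss^*=p_{B_n}$, shows that $\Phi$ is inner.
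\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Since $N\cap\cK=0$, an automorphism $\Phi$ that maps $\pi(N)$ into itself has the linear lifting $(\pi|_N)^{-1}\Phi\pi$ on $N$, so it is inner. If $\Phi\pi=\Ad w\circ\Psi\pi$ on $N$, then $\Psi^{-1}\circ\Ad w^*\circ\Phi$ fixes $\pi(N)$ pointwise and is inner by the first part.
\end{proof}

For Theorem~\ref{T3} we need a way to pass limit stages. Call a unitary \emph{sparse} if each row and each column of its matrix has finitely many nonzero entries. Say that $j$ is an \emph{$E$-gap} of a unitary $w$ if $w$ is the identity on $\ell_2(E_j^+)$ and commutes with $P=p_{E_0\cup\dots\cup E_j}$. The \emph{truncation} of $w$ at this gap is the unitary $\tilde w=P+(1-P)w$. For $a\in T[E]$ the range of $[P,a]$ lies in $\ell_2(E_j^+)$, so $[\tilde w,a]=[w,a](1-P)$. Consequently, if $a\in T[E]+\cK$ and $[w,a]$ is compact, then $\|[\tilde w,a]\|\to0$ as the gap tends to infinity.

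\begin{proof}[Proof of Theorem~\ref{T3}]
Enumerate $Q$ as $(b_\xi)_{\xi<\omega_1}$ and its unitaries as $(c_\xi)_{\xi<\omega_1}$. We construct increasing separable unital subalgebras $A_\xi\subseteq Q$, partitions $E^\xi$ with $A_\xi\subseteq\pi(T[E^\xi])$, and sparse unitaries $u_\xi$ such that for $\eta<\xi$:
\begin{enumerate}
\item[(i)] $\pi(u_\eta^*u_\xi)$ commutes with $A_\eta$;
\item[(ii)] $u_\eta^*u_\xi$ has infinitely many $E^\eta$-gaps.
\end{enumerate}
Start with $A_0=\bbC$ and $u_0=1$. At each stage $E^\xi$ is chosen after $A_\xi$.

Suppose stage $\xi$ is complete. By Voiculescu's theorem $A_\xi'\cap Q$ is not contained in $\pi(\ell_\infty)$. So there are $E\geq E^\xi$ and a self-adjoint contraction $h\in T[E]$ such that $\pi(h)$ commutes with $A_\xi$ and is not in $\pi(\ell_\infty)$. There is $\delta>0$ such that, for infinitely many $j$, the compression of the off-diagonal part of $h$ to $\ell_2(E_j^+)$ has norm at least $\delta$. Choose $f\in\ell_\infty$ with $0\leq f\leq1$ and $\osc_E(f)=0$ that equals $1$ on infinitely many of these sets $E_j^+$. In between, we let $f$ vanish on unions of consecutive intervals of $E$, which may be as long as we wish. We arrange that, for each $\eta\leq\xi$, these unions contain $(E^\eta)_j^+$ for infinitely many $E^\eta$-gaps $j$ of $u_\eta^*u_\xi$.

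Then $v=\exp(ifhf)$ is sparse, and $\pi(v)$ commutes with $A_\xi$. Both $u_\xi$ and $u_\xi v$ satisfy (i) and (ii) in the role of $u_{\xi+1}$. Moreover $\pi(fhf)\notin\pi(\ell_\infty)$, so $\pi(v)\notin\pi(\ell_\infty)$, and the two candidates act differently on this masa. We can thus choose $u_{\xi+1}\in\{u_\xi,u_\xi v\}$ and $d\in\pi(\ell_\infty)$ with $\Ad\pi(u_{\xi+1})(d)\neq\Ad c_\xi(d)$. Let $A_{\xi+1}$ be generated by $A_\xi$, $d$, $b_\xi$ and $\Ad\pi(u_{\xi+1})^*(b_\xi)$.

At a limit $\lambda$, let $A_\lambda$ be the closure of the union of the earlier algebras. Choose $\xi_k$ increasing to $\lambda$, and $\eta_k<\xi_k$ listing every $\eta<\lambda$ infinitely often. Choose operators $a_i$, for $i\in\bbN$, whose images include a dense subset of each $A_\eta$ with $\eta<\lambda$. Define $y_0=u_{\xi_0}$ and $y_{k+1}=y_k\tilde w_k$, where $\tilde w_k$ is a truncation of $u_{\xi_k}^*u_{\xi_{k+1}}$ at an $E^{\xi_k}$-gap, chosen as follows.

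By induction $y_k$ is sparse and differs from $u_{\xi_k}$ in finitely many entries. So $u_{\eta_k}^*y_k$ has an $E^{\eta_k}$-gap $j_k\geq k$. We truncate so far out that $\|[\tilde w_k,a_i]\|\leq2^{-k}$ for all $i\leq k$ with $\pi(a_i)\in A_{\xi_k}$. We also require that $\tilde w_k$ fix the vectors $e_i$ and $y_k^*e_i$ for $i\leq k$, and all basis vectors up to the ends of the sets $(E^{\eta_l})_{j_l}^+$ for $l\leq k$.

Each row and each column of $y_k$ is then eventually constant, so $y_k$ converges in the strong$^*$ topology to a sparse unitary $u_\lambda$. For fixed $i$ with $\pi(a_i)\in A_\eta$ and all large $k$ we have $\|[y_k^*u_\lambda,a_i]\|\leq2^{1-k}$. Since $\pi(y_k)=\pi(u_{\xi_k})$, this gives (i). Each $j_k$ remains an $E^{\eta_k}$-gap of $u_{\eta_k}^*u_\lambda$, which gives (ii).

The maps $\Ad\pi(u_\xi)|_{A_\xi}$ combine to an automorphism $\Phi$ of $Q$. It is inner on every separable subalgebra and is not inner on $\ell_\infty$. So $\Phi$ is not standard, and by Theorem~\ref{T1} it maps no liftable masa to a liftable masa.
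\end{proof}

We end with the question left open above. By Theorem~\ref{T1}, an automorphism of $Q$ that fails to be inner on some separable subalgebra has no linear lifting on any infinite-dimensional von Neumann algebra. It cannot be obtained by extending a map between liftable masas. Theorem~\ref{T3} shows that automorphisms with no such liftings can exist, and our methods do not decide whether all of them are inner on separable subalgebras.

\begin{thebibliography}{99}

\bibitem{Br} W. Brian, \emph{Does $\cP(\omega)/\mathrm{fin}$ know its right hand from its left?}, arXiv:2402.04358.

\bibitem{BDF} L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Extensions of \cstar-algebras and $K$-homology}, Ann. of Math. (2) \textbf{105} (1977), 265--324.

\bibitem{CF} S. Coskey and I. Farah, \emph{Automorphisms of corona algebras, and group cohomology}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3611--3630.

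\bibitem{Fa} I. Farah, \emph{All automorphisms of the Calkin algebra are inner}, Ann. of Math. (2) \textbf{173} (2011), 619--661.

\bibitem{FGVV} I. Farah, S. Ghasemi, A. Vaccaro and A. Vignati, \emph{Corona rigidity}, Bull. Symb. Log. \textbf{31} (2025), 195--287.

\bibitem{FH} I. Farah and I. Hirshberg, \emph{The Calkin algebra is not countably homogeneous}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5351--5357.

\bibitem{JP} B. E. Johnson and S. K. Parrott, \emph{Operators commuting with a von Neumann algebra modulo the set of compact operators}, J. Funct. Anal. \textbf{11} (1972), 39--61.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Derivations and automorphisms of operator algebras}, Comm. Math. Phys. \textbf{4} (1967), 32--63.

\bibitem{Ka} D. Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem{PW} N. C. Phillips and N. Weaver, \emph{The Calkin algebra has outer automorphisms}, Duke Math. J. \textbf{139} (2007), 185--202.

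\bibitem{Sa} S. Sakai, \emph{Derivations of simple \cstar-algebras}, J. Funct. Anal. \textbf{2} (1968), 202--206.

\bibitem{Tr} J. K. Truss, \emph{On recovering structures from quotients of their automorphism groups}, in: Ordered groups and infinite permutation groups, Kluwer, 1996, 63--95.

\bibitem{Vo} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\bibitem{Wh} R. Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly \textbf{73} (1966), 285--286.

\end{thebibliography}
\end{document}
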